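\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\W}{W^r_n(p_1,\ldots,p_d)}
\newcommand{\Q}{q^r_n(p_1,\ldots,p_d)}
\newcommand{\K}{K^r_{p_1,\ldots,p_d}}
\DeclareMathOperator{\cost}{cost}

\title{Sharp Bounds for Undirected Saturation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\W$ be the weak saturation number of the complete $d$-partite $r$-uniform hypergraph $\K$ inside $K^r_{n,\ldots,n}$, where the parts of a copy may be assigned to the vertex classes in any order. Moshkovitz and Shapira computed this number for $r=d$. For $r<d$, the known bounds in general disagree already in the leading term.

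For all $2\le r\le d$ and $p_1\le\cdots\le p_d$ we give a formula that extends theirs and is correct up to $O(n^{r-2})$, so up to an additive constant for graphs. In particular,
$$
\W=\binom{d}{r-1}(p_1+\cdots+p_{d-r+1}-1)\,n^{r-1}+O(n^{r-2})\;.
$$
We show that the formula is exact in several new ranges. We also prove, for all $p$ and $q$, the conjecture of Moshkovitz and Shapira on strong saturation: for large $n$, the smallest $K_{p,q}$-saturated $n\times n$ bipartite graph has exactly $(p+q-2)n-\floor{(p+q-2)^2/4}$ edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bollob\'as's Two Families Theorem~\cite{Bollobas65} and its algebraic extensions are the standard source of lower bounds in saturation problems. In a multi-partite host they apply most readily when each part of the pattern must lie in a prescribed vertex class. Moshkovitz and Shapira~\cite{MS} studied the \emph{undirected} problems, which have no such requirement. They solved the weak saturation problem for complete $d$-partite $d$-uniform hypergraphs, and conjectured the answer to the strong saturation problem for complete bipartite graphs. In this paper we extend their theorem to every uniformity $2\le r\le d$, in general up to a lower order term, and we prove their conjecture.

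Let $\K$ be the hypergraph with $d$ parts of sizes $p_1,\ldots,p_d$ whose edges are all the $r$-sets with at most one vertex in each part. A spanning subhypergraph of $K^r_{n,\ldots,n}$ (also with $d$ parts, which we call classes) is \emph{weakly $\K$-saturated} if its missing edges can be restored one by one, each completing a new copy of $\K$. We write $\W$ for the least number of edges in such a hypergraph. Our formula for it uses the following count, in which $[n]=\{1,\ldots,n\}$.

\begin{definition}\label{def:q}
Let $1\le p_1\le\cdots\le p_d\le n$. A tuple $x\in[n]^d$ is \emph{admissible} if some permutation $\pi$ of $[d]$ satisfies $x_i\ge p_{\pi(i)}$ for all $i$. Coordinate $i$ of an admissible tuple $x$ is \emph{loose} if some admissible tuple $y$ agrees with $x$ in the first $i-1$ coordinates and has $y_i<x_i$. We denote by $\Q$ the number of admissible tuples with at most $r$ loose coordinates.
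\end{definition}

\begin{theo}\label{thm:weak}
Let $2\le r\le d$ and $1\le p_1\le\cdots\le p_d\le n$. Then
\begin{equation}\label{eq:main}
\W=\binom{d}{r}n^r-\Q-\Delta\;,\qquad 0\le\Delta\le Cn^{r-2}\;,
\end{equation}
where $C$ depends only on $d$ and $p_d-p_1$. For $r=2$ we have $\Delta\le\sum_{i=1}^{d-1}i\binom{p_{i+1}-p_i}{2}$. Moreover, $\Delta=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p_d\le p_1+1$;
\item[(b)] $p_1=1$ and $p_2=\cdots=p_d$;
\item[(c)] $r=2$, and the distinct values among $p_1,\ldots,p_d$ form an arithmetic progression with difference $1$ or $2$.
\end{enumerate}
\end{theo}

For $r=d$ all admissible tuples are counted, and the main theorem of~\cite{MS} is exactly the statement that $\Delta=0$ in this case. We expect that $\Delta=0$ always, but we do not prove it. The explicit formulas in Section~\ref{sec:weak} show that for fixed $p_1\le\cdots\le p_d$,
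\begin{equation}\label{eq:asymptotic}
\W=\binom{d}{r-1}(p_1+\cdots+p_{d-r+1}-1)\,n^{r-1}+O(n^{r-2})\;.
\end{equation}
Thus the leading term depends on the $d-r+1$ smallest parts and on no others.

\subsection{Background on weak saturation}

Weak saturation was introduced by Bollob\'as~\cite{Bollobas68}. In its \emph{directed} multi-partite version, every copy must have $p_i$ vertices in the $i$th class. Alon~\cite{Alon} proved that for $r=d$ the directed minimum is
\begin{equation}\label{eq:alon}
n^d-\prod_{i=1}^d(n-p_i+1)\;.
\end{equation}
The undirected problem with $r=d$ was solved by Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR} when the $p_i$ take two values, one of which is $1$, and then in general in~\cite{MS}.

For $r<d$, Bulavka, Tancer and Tyomkyn~\cite{BTT} solved the directed problem. This determines $\W$ when all the $p_i$ are equal, and gives an upper bound otherwise. Recently Terekhov~\cite{Terekhov} extended the results of~\cite{BBMR,BTT,MS} to tensor products of cliques and their unions, and his Theorem~2.1 gives a lower bound on $\W$ for all parameters. After division by $\binom{d}{r-1}$, the coefficients of $n^{r-1}$ in these lower and upper bounds are
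$$
(d-r+1)\,p_1-1\qquad\text{and}\qquad (d-r+1)\,\frac{p_1+\cdots+p_d}{d}-1\;.
$$
By~(\ref{eq:asymptotic}), neither is correct in general. For example, if $a<b<c$ then they place the weak saturation number of $K_{a,b,c}$ in $K_{n,n,n}$ between $(6a-3)n-O(1)$ and $(2a+2b+2c-3)n+O(1)$, whereas it is $3(a+b-1)n+O(1)$.

\subsection{Strong saturation in bipartite graphs}

An $n\times n$ bipartite graph is \emph{strongly $K_{p,q}$-saturated} if each missing edge between its classes, added on its own, completes a new copy of $K_{p,q}$. Let $S_n(p,q)$ be the least number of edges in such a graph. The question goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}. For its directed version, Wessel~\cite{Wessel} and Bollob\'as~\cite{Bollobas67} showed that the answer is $(p+q-2)n-(p-1)(q-1)$. Moshkovitz and Shapira~\cite{MS} saved $\floor{(q-p)^2/4}$ edges by using both orientations of $K_{p,q}$. They conjectured that this is optimal for large $n$, and verified it for $p=1$.

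Gan, Kor\'andi and Sudakov~\cite{GKS} proved the lower bound $(p+q-2)n-(p+q-2)^2$ and settled the case of $K_{2,3}$. Chakraborti, Chen and Hasabnis~\cite{CCH} settled $K_{q-1,q}$ and $K_{2,4}$, and for $p<q$ and large $n$ raised the lower bound to $(p+q-2)n-(q-1)(q-2)-\floor{(p-1)^2/4}$. We prove the conjecture in full.

\begin{theo}\label{thm:strong}
For all $1\le p\le q$ there is an $n_0$ such that for all $n\ge n_0$,
$$
S_n(p,q)=(p+q-2)n-(p-1)(q-1)-\floor{\frac{(q-p)^2}{4}}\;.
$$
\end{theo}

The papers~\cite{CCH,GKS} also require a saturated graph to be $K_{p,q}$-free. Our lower bound does not use this requirement and the construction meets it, so Theorem~\ref{thm:strong} holds under either convention.

\subsection{Proof overview}

For the lower bound in Theorem~\ref{thm:weak} we attach an affine function to each vertex and show that the products corresponding to the missing edges are linearly independent. This scheme is familiar from proofs of the skew Two Families Theorem and of Alon's theorem; see Lov\'asz~\cite{Lovasz} and Blokhuis~\cite{Blokhuis}. What is new is the choice of variables. Rather than giving each class its own variables, we use one group of variables for each column of the Young diagram with rows $n-p_1,\ldots,n-p_d$, and let all classes share each group. The same functions then serve every orientation of the pattern.

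Theorem~\ref{thm:strong} is proved by a reduction to \emph{directed weak} saturation. We show that a large extremal graph can be made weakly saturated for one fixed orientation of $K_{p,q}$ by adding at most $(q-p)^2/4$ edges, and then apply~(\ref{eq:alon}). We cannot say in advance which orientation works. Instead we show that whatever makes one of them expensive makes the other cheap.

\paragraph*{Organization:}
Section~\ref{sec:weak} contains the proof of Theorem~\ref{thm:weak} and formulas for $\Q$. Theorem~\ref{thm:strong} is proved in Section~\ref{sec:strong}, which can be read independently. Open problems are collected in Section~\ref{sec:conclude}.

\section{Undirected Weak Saturation in Every Uniformity}\label{sec:weak}

Let the classes be $V_i=\{i\}\times[n]$ for $i\in[d]$. By a \emph{copy} we mean a copy of $\K$ in $K^r_{n,\ldots,n}$. Since $2\le r\le d$, two vertices from different parts of a copy lie in a common edge, and hence in different classes. There are $d$ parts and $d$ classes, so each part lies in a class of its own. Consequently a copy has $p_{\pi(i)}$ vertices in $V_i$ for some permutation $\pi$, and it contains every edge of the host spanned by its vertices.

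We first give the construction. It adapts the one in~\cite{MS}, with the lexicographic order taking the place of the order by weight.

\begin{lemma}\label{lemma:upper}
$\W\le\binom{d}{r}n^r-\Q$.
\end{lemma}
\begin{proof}
For each tuple $x$ counted by $\Q$, choose an $r$-set $I(x)\subseteq[d]$ containing its loose coordinates, and put
$$
e(x)=\{(i,x_i): i\in I(x)\}\;,\qquad B(x)=\{(i,z): i\in[d],\ z\le x_i\}\;.
$$
Then $e(x)\subseteq B(x)$. Suppose that $x$ precedes another such tuple $x'$ lexicographically, and let $i$ be the first coordinate where they differ. This coordinate is loose in $x'$, so $(i,x'_i)\in e(x')\setminus B(x)$. In particular, the edges $e(x)$ are distinct.

Delete these edges from $K^r_{n,\ldots,n}$ and restore them in increasing lexicographic order. Once $e(x)$ is restored, no edge inside $B(x)$ is missing. Since $x$ is admissible, $B(x)$ then spans a copy containing $e(x)$.
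\end{proof}

For the lower bound, put
$$
a_i=n-p_i\;,\qquad \alpha=a_1+\cdots+a_d\;,\qquad c=a_d\;.
$$
For $1\le s\le a_1$ let $k_s=\size{\{i:a_i\ge s\}}$, and introduce variables $z_{s,1},\ldots,z_{s,k_s}$. There are $\alpha$ variables in total. For $i\in[d]$ define the linear forms
$$
\ell_{i,s}=\sum_{j=1}^{k_s}i^{\,j-1}z_{s,j}\;.
$$
By Vandermonde's determinant, any $k_s$ of the forms $\ell_{1,s},\ldots,\ell_{d,s}$ are linearly independent.

\begin{claim}\label{claim:generic}
One can assign to each vertex $v\in V_i$ a function $f_v\in\operatorname{span}(1,\ell_{i,1},\ldots,\ell_{i,a_1})$, and to each copy $F$ a point $z_F\in\mathbb{R}^{\alpha}$, so that $f_v(z_F)\ne0$ if and only if $v\in V(F)$.
\end{claim}
\begin{proof}
Fix a copy $F$ and a vertex $v\in V(F)$, and let $A$ be the set of the $\alpha$ vertices outside $F$. Consider the following two conditions: the linear parts of the functions $f_w$ with $w\in A$ are linearly independent, and the $\alpha+1$ functions $f_w$ with $w\in A\cup\{v\}$ are linearly independent. Each says that some determinant, a polynomial in the coefficients of the $f_w$, does not vanish.

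Neither polynomial is identically zero. Indeed, let $\pi$ satisfy $\size{A\cap V_i}=a_{\pi(i)}$, assign $\ell_{i,1},\ldots,\ell_{i,a_{\pi(i)}}$ to the vertices of $A\cap V_i$, and take $f_v=1$. For each $s$ this uses exactly $k_s$ of the forms $\ell_{i,s}$, so both conditions hold. As there are finitely many pairs $(F,v)$, some choice of real coefficients satisfies all the conditions at once.

By the first condition, the functions $f_w$ with $w\in A$ have a unique common zero $z_F$. By the second, these functions together with $f_v$ span all affine functions on $\mathbb{R}^\alpha$, including $1$. Hence $f_v(z_F)\ne0$.
\end{proof}

For $M\subseteq[d]$, consider the span of all products $\prod_{i\in I}\ell_{i,s_i}$ with $I\subseteq M$, $\size{I}\le l$ and all $s_i>c$, the empty product being $1$. Let $R(m,l)$ be its largest dimension over all sets $M$ of size $m$.

\begin{lemma}\label{lemma:lower}
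$\displaystyle \W\ge\binom{d}{r}n^r-\sum_{j=0}^{r}\binom{d}{j}c^{\,j}R(d-j,r-j)$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_h$ be the missing edges of a weakly saturated hypergraph, in the order in which they are restored, and let $F_i$ be a copy completed by $e_i$. Then
\begin{equation}\label{eq:skew}
e_i\subseteq V(F_i)\;,\qquad\text{and}\qquad e_j\not\subseteq V(F_i)\quad\text{for } j>i\;.
\end{equation}
Put $f_e=\prod_{v\in e}f_v$. By Claim~\ref{claim:generic}, the matrix $\big(f_{e_j}(z_{F_i})\big)_{i,j}$ is triangular with non-zero diagonal. So $f_{e_1},\ldots,f_{e_h}$ are linearly independent.

These polynomials lie in the span of the products $\prod_{i\in I}\ell_{i,s_i}$ with $\size{I}\le r$. Group the products according to their factors with $s_i\le c$. There are $\binom{d}{j}c^j$ ways to choose $j$ such factors, and for each choice the products of the remaining factors span a space of dimension at most $R(d-j,r-j)$. This gives the required bound on $h$.
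\end{proof}

\subsection{Explicit formulas for $\Q$}

We use Definition~\ref{def:q} for all $r\ge0$, and count the empty tuple once. The first formula has the same shape as the sum in Lemma~\ref{lemma:lower}:
\begin{equation}\label{eq:split}
\Q=\sum_{j=0}^r\binom{d}{j}c^{\,j}\,q^{r-j}_{p_d}(p_1,\ldots,p_{d-j})\;.
\end{equation}
To prove it, fix the positions and values of the entries of $x$ that exceed $p_d$. If there are $j$ of them, this can be done in $\binom{d}{j}c^j$ ways. The tuple $x$ is admissible if and only if the tuple $x'$ of the other entries is admissible for $p_1,\ldots,p_{d-j}$. The $j$ fixed coordinates are then loose, since they can be lowered to $p_d$. Any other coordinate $i$ is loose in $x$ if and only if it is loose in $x'$, since the entries $y_{i+1},\ldots,y_d$ in Definition~\ref{def:q} may be replaced by arbitrary values that are at least $p_d$. This proves~(\ref{eq:split}).

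Next, write $P=(p_1,\ldots,p_d)$, and let $P-p$ be the list $P$ with one occurrence of $p$ removed. For $z\ge p_1$ let $\phi(z)$ be the largest entry of $P$ that is at most $z$. If an admissible tuple has $x_1=z$, then after an exchange we may assume that $p_{\pi(1)}=\phi(z)$. Hence $(z,x_2,\ldots,x_d)$ is admissible if and only if $(x_2,\ldots,x_d)$ is admissible for $P-\phi(z)$. The first coordinate is loose exactly when $z>p_1$. Therefore $q^0_n(P)=1$, and for $r\ge1$,
\begin{equation}\label{eq:recursion}
q^r_n(P)=q^r_n(P-p_1)+\sum_{z=p_1+1}^{n}q^{r-1}_n\big(P-\phi(z)\big)\;.
\end{equation}
It follows that
\begin{equation}\label{eq:q12}
q^1_n(P)=\alpha+1\;,\qquad q^2_n(P)=\binom{\alpha+2}{2}-d\binom{c+1}{2}-\Gamma\;,\qquad\text{where }\ \Gamma=\sum_{i=1}^{d-1}i\binom{p_{i+1}-p_i}{2}\;.
\end{equation}
The first formula is immediate. For $r=2$ it shows that the sum in~(\ref{eq:recursion}) equals
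$$
\sum_{z=p_1+1}^n\Big(\alpha+1-(n-z)-\big(z-\phi(z)\big)\Big)
=\binom{\alpha+2}{2}-\binom{\alpha-a_1+2}{2}-\binom{c+1}{2}-\sum_{i=1}^{d-1}\binom{p_{i+1}-p_i}{2}\;,
$$
and the second formula follows by induction on $d$.

Finally, for fixed $P$, formulas~(\ref{eq:split}) and~(\ref{eq:q12}) give
$$
q^r_n(P)=\binom{d}{r}(n-p_d)^r+\binom{d}{r-1}\Big(1+\sum_{i=1}^{d-r+1}(p_d-p_i)\Big)n^{r-1}+O(n^{r-2})\;.
$$
Since $r\binom{d}{r}=(d-r+1)\binom{d}{r-1}$, we see that~(\ref{eq:asymptotic}) follows from~(\ref{eq:main}).

\subsection{Proof of Theorem~\ref{thm:weak}}

\begin{proof}
Define $\Delta$ by the equality in~(\ref{eq:main}). Lemmas~\ref{lemma:upper} and~\ref{lemma:lower}, together with~(\ref{eq:split}), give
\begin{equation}\label{eq:gap}
0\le\Delta\le\sum_{j=0}^r\binom{d}{j}c^{\,j}\Big(R(d-j,r-j)-q^{r-j}_{p_d}(p_1,\ldots,p_{d-j})\Big)\;.
\end{equation}
The term $j=r$ vanishes, as $R(m,0)=1$. So does the term $j=r-1$, since
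$$
R(m,1)=1+\sum_{s>c}\min(m,k_s)=1+\sum_{i=1}^m(a_i-c)=q^1_{p_d}(p_1,\ldots,p_m)\;.
$$
Counting products gives $R(m,l)\le(p_d-p_1+1)^m$, so the other terms add up to at most $Cn^{r-2}$. This proves~(\ref{eq:main}).

If $r=2$, only the term $j=0$ is left. The forms $\ell_{i,s}$ with $s>c$ involve $\beta=\sum_i(p_d-p_i)$ variables, so $R(d,2)\le\binom{\beta+2}{2}$. By~(\ref{eq:q12}) we have $q^2_{p_d}(P)=\binom{\beta+2}{2}-\Gamma$, and thus $\Delta\le\Gamma$. It remains to treat the three exact cases.

\medskip\noindent\emph{Case (a).}
If $p_1=p_d$ then $R(m,l)=1$ and all terms of~(\ref{eq:gap}) vanish. Otherwise, let $k\ge1$ of the $p_i$ be equal to $p_d-1$. The tuples in $[p_d]^m$ that are admissible for $p_1,\ldots,p_m$ are those with entries in $\{p_d-1,p_d\}$, at most $k$ of which are \emph{small}, that is, equal to $p_d-1$. A coordinate is loose if and only if its entry is $p_d$ and fewer than $k$ small entries precede it.

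We count the tuples with exactly $u$ loose coordinates. If $u+k\le m$, such a tuple has $k$ small entries, and $u$ other entries before the last of them; there are $\binom{k-1+u}{u}$ such tuples. If $u+k>m$, it has fewer than $k$ small entries, and hence exactly $u$ other entries; there are $\binom{m}{u}$ such tuples. On the other hand, the only index $s>c$ is $c+1$. There are $\binom{m}{u}$ products of $u$ out of $m$ given forms $\ell_{i,c+1}$, and they are homogeneous of degree $u$ in $k$ variables. Their span therefore has dimension at most $\min\big(\binom{m}{u},\binom{k-1+u}{u}\big)$. Summing over $u\le l$ gives $R(m,l)\le q^l_{p_d}(p_1,\ldots,p_m)$, and so $\Delta=0$.

\medskip\noindent\emph{Case (b).}
Write $p=p_d$ and assume $p\ge2$. Here $k_s=d$ for $s\le c$, so the forms $\ell_{i,s}$ with $s\le c$ are linearly independent. For $s>c$ we have $k_s=1$ and $\ell_{i,s}=z_{s,1}$. We replace the generic choice in Claim~\ref{claim:generic} by a special one. Give all the vertices distinct real numbers $\tau_v$, and define the functions $f_v$, $v\in V_i$, by the Vandermonde system
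$$
\sum_{v\in V_i}f_v=1\;,\qquad \sum_{v\in V_i}\tau_v^{\,j}f_v=\ell_{i,n-j}\quad(1\le j\le n-1)\;.
$$
Let $F$ be a copy whose part of size $1$ is $\{w\}$. By Lagrange interpolation there are numbers $\lambda_v$, non-zero exactly for $v\in V(F)$, such that $\sum_{v\in V_i}\lambda_v\tau_v^j=\tau_w^j$ for all $i\in[d]$ and $0\le j<p$. (In the class of $w$, take $\lambda_w=1$.) Define $z_F$ by setting $z_{n-j,1}=\tau_w^j$ for $1\le j<p$, and $\ell_{i,n-j}=\sum_{v\in V_i}\lambda_v\tau_v^j$ for $p\le j<n$. Then $f_v(z_F)=\lambda_v$ for all $v$, so the conclusion of Claim~\ref{claim:generic} holds.

Now repeat the proof of Lemma~\ref{lemma:lower}, viewing all polynomials as functions on the set of points $z_F$. On this set, a polynomial of degree at most $l$ in the variables $z_{s,1}$ with $s>c$ is a polynomial of degree at most $l(p-1)$ in $\tau_w$. So~(\ref{eq:gap}) holds with $l(p-1)+1$ in place of $R(m,l)$. By~(\ref{eq:recursion}) and induction on $l$, we also have $q^l_p(1,p,\ldots,p)=l(p-1)+1$ whenever the list has at least $l$ entries. Hence $\Delta=0$.

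\medskip\noindent\emph{Case (c).}
If the difference is $1$, then $\Gamma=0$ and we are done. Suppose it is $2$. Then all the numbers $p_d-p_i$ are even, and $\Gamma=\frac12\sum_i i(p_{i+1}-p_i)=\beta/2$. We now let the copies be polynomials and the edges be points.

Work over an infinite field $\mathbb{F}$ of characteristic $2$, and take pairwise non-proportional linear forms $L_1,\ldots,L_d$ on $\mathbb{F}^2$. Assign to each $v\in V_i$ a line $L_i=\tau_v$, so that the lines are distinct and no three have a common point. Represent an edge by the common point of its two lines, and a copy $F$ by
$$
g_F=\prod_{i=1}^d\ \prod_{v\in V_i\setminus V(F)}(L_i-\tau_v)\;.
$$
This polynomial is non-zero at the point of $e$ exactly when $e\subseteq V(F)$. By~(\ref{eq:skew}), the polynomials $g_{F_1},\ldots,g_{F_h}$ are linearly independent.

They lie in the space of polynomials of degree at most $\alpha$, of dimension $\binom{\alpha+2}{2}$. For $0\le j\le c$, the homogeneous part of $g_F$ of degree $\alpha-j$ is divisible by $(L_1\cdots L_d)^{c-j}$, which confines it to a subspace of codimension $d(c-j)$. For $j=0$ the quotient is moreover a square of degree $\beta$. In characteristic $2$ such squares span only $\beta/2+1$ of the $\beta+1$ available dimensions. Altogether,
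$$
h\le\binom{\alpha+2}{2}-d\binom{c+1}{2}-\frac{\beta}{2}=q^2_n(P)\;,
$$
and so $\Delta=0$.
\end{proof}

\section{Undirected Strong Saturation of Bipartite Graphs}\label{sec:strong}

Throughout this section $s=p-1$, $t=q-1$ and $\kappa=t-s$, and $\norm{G}$ is the number of edges of $G$.

The upper bound in Theorem~\ref{thm:strong} is the following construction from~\cite{MS}. Join $s$ vertices of each class to the whole of the other class. On the remaining vertices place a $K_{k,k}$ with $k=\floor{\kappa/2}$, and a $\kappa$-regular bipartite graph covering the rest. The graph has $(s+t)n-st-k(\kappa-k)$ edges. Each non-edge has an end of degree $t$, whose neighborhood is complete to the $s$ vertices of full degree in its own class, so the graph is strongly saturated. It is $K_{p,q}$-free, since only $s$ vertices in each class have degree above $t$.

We turn to the lower bound. It follows from~(\ref{eq:alon}) for $p=q$, and was proved in~\cite{MS} for $p=1$. So assume that $1\le s<t<n$, let $G$ be a strongly $K_{p,q}$-saturated graph with classes $X,Y$ of size $n$, and put
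$$
D=(s+t)n-st-\norm{G}\;.
$$
We must show that $D\le\kappa^2/4$ when $n$ is large. Degrees $d(v)$ and neighborhoods $N(v)$ refer to $G$ unless another graph is named.

A \emph{witness} for a non-edge $xy$, with $x\in X$ and $y\in Y$, is a pair of sets $A\subseteq N(y)$ and $B\subseteq N(x)$ that are complete to each other, and such that $(\size{A},\size{B})$ is either $(t,s)$ (\emph{type 1}) or $(s,t)$ (\emph{type 2}). Every non-edge of $G$ has a witness, so $G$ has minimum degree at least $s$. An \emph{$i$-step} adds to a graph a non-edge that has a witness of type $i$ in that graph. Let $G_i$ be obtained from $G$ by performing $i$-steps for as long as possible. A pair that is not an edge of $G_2$ has a witness of type 1 in $G$, and vice versa. In particular, every pair is an edge of $G_1$ or of $G_2$. Exchanging $X$ with $Y$ exchanges the two types, so each statement below has a \emph{mirror image}. We shall use three simple facts.

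\begin{enumerate}
\item[(F1)] \emph{If $G_1$ can be completed by $1$-steps after $m$ edges are added to it, then $D\le m$.} Indeed, $G$ together with these edges is weakly saturated in the directed sense, so by~(\ref{eq:alon}) it has at least $(s+t)n-st$ edges.

\item[(F2)] \emph{Suppose that $X'\times Y'$ is complete, where $\size{X'}\ge t$ and $\size{Y'}\ge s$. By $1$-steps, a vertex of $X$ with $s$ neighbors in $Y'$ can be joined to all of $Y'$, and a vertex of $Y$ with $t$ neighbors in $X'$ can be joined to all of $X'$.} We say that such a vertex is \emph{absorbed}. A complete bipartite subgraph of $G_1$ that has these sizes and is maximal under inclusion already contains every vertex it can absorb.

\item[(F3)] \emph{Call a vertex low if its degree in $G$ is less than $t$. A low vertex of $X$ is adjacent in $G_1$ to all of $Y$.} Indeed, none of its non-edges has a witness of type 2 in $G$.
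\end{enumerate}

\subsection{Finding a common block}

\begin{definition}
A \emph{common block} is a pair of sets $X^*\subseteq X$, $Y^*\subseteq Y$ such that $X^*\times Y^*$ is complete in both $G_1$ and $G_2$, and each of $X^*,Y^*$ contains at least $2t$ vertices whose neighbors in $G$ all lie in the other.
\end{definition}

The next lemma is the only place where $n$ needs to be large. The degree threshold $n^{1/4}$, the use of far pairs and the first edge count in its proof are taken from Chakraborti, Chen and Hasabnis~\cite{CCH}.

\begin{lemma}\label{lemma:block}
If $n$ is large enough and $D>0$, then $G$ has a common block.
\end{lemma}

Suppose not, and fix a sequence of counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence, and ``almost all'' means all but $o(n)$. We pass to subsequences freely, so a quantity that is not $o(n)$ may be assumed to be $\Omega(n)$.

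By (F1), neither $G_1$ nor $G_2$ is complete. Hence each class has fewer than $t$ low vertices: by (F3), $t$ low vertices of $X$ would be complete to $Y$ in $G_1$, and this subgraph would absorb all of $X$.

Call a vertex \emph{heavy} if its degree exceeds $n^{1/4}$, and \emph{light} otherwise. Let $H(v)$ be the set of heavy neighbors of $v$. Since $\norm{G}<(s+t)n$, there are $O(n^{3/4})$ heavy vertices. Two light vertices $x\in X$ and $y\in Y$ are \emph{far} if no path of length at most $3$ consisting of light vertices joins them. Each light vertex is far from all but $O(n^{3/4})$ vertices of the other class. Moreover,
\begin{equation}\label{eq:far}
\text{if $(A,B)$ is a witness for a far pair, then $A$ or $B$ consists of heavy vertices.}
\end{equation}

\begin{claim}\label{claim:popular}
Let $Z\subseteq Y$ have size $\Omega(n)$. Suppose that each $y\in Z$ has $\size{H(y)}=s$ and lies in $o(n)$ non-edges having a witness of type 1, uniformly in $y$. Then there is a set $T\subseteq Y$ of $s$ heavy vertices such that $\Omega(n)$ vertices of $Z$ each have $t$ neighbors that are complete to $T$.
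\end{claim}
\begin{proof}
Each vertex of $Z$ is adjacent in $G_2$ to almost all of $X$. Take $t$ vertices of $Z$ and their common neighbors in $G_2$, and extend them to a maximal complete bipartite subgraph $X'\times Y'$ of $G_2$. Then $\size{X\setminus X'}=o(n)$. By the mirror image of (F2), $Y'$ contains every vertex with $s$ neighbors in $X'$ in the graph $G_2$, and in particular $Z\subseteq Y'$. Also, each vertex of $X\setminus X'$ has fewer than $t$ neighbors in $Y'$ in the graph $G_2$. If $X'=X$ then $Y'=Y$, although $G_2$ is not complete. So we may fix $x\in X\setminus X'$.

All but $o(n)$ vertices $y\in Z$ have no neighbor in $X\setminus X'$ in the graph $G_2$. For such a $y$, the pair $xy$ has a witness $(A_y,B_y)$ of type 1 in $G$, and $A_y\subseteq X'$. It follows that $B_y\subseteq Y'$. Thus $B_y$ is a subset of $N(x)\cap Y'$, which has fewer than $t$ elements, and so some set $T$ equals $B_y$ for $\Omega(n)$ vertices $y$. Each $A_y$ contains a light vertex, since $\size{H(y)}<t$. If $T$ also contained a light vertex, there would be at most $n^{1/2}$ vertices $y$ with $B_y=T$. Hence $T$ consists of heavy vertices.
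\end{proof}

Call a vertex \emph{good} if it is light, has degree $t$, has exactly $s$ heavy neighbors, and its neighborhood is complete to some set of $s$ heavy vertices. Call it \emph{interior} if it is good and all its light neighbors are good.

\begin{claim}\label{claim:interior}
Almost all vertices are interior.
\end{claim}
\begin{proof}
If some light $x\in X$ has $\size{H(x)}<s$, then by~(\ref{eq:far}) every $y$ far from $x$ has $\size{H(y)}\ge s$. So in at least one of the classes, say $Y$, almost all vertices have at least $s$ heavy neighbors. Now
$$
\sum_{x\in X\text{ light}}d(x)+\sum_{y\in Y}\size{H(y)}=\norm{G}<(s+t)n\;,
$$
and almost all $x\in X$ are light and not low. Hence almost all $y\in Y$ have $\size{H(y)}=s$, and
\begin{equation}\label{eq:tight}
\sum_{x\in X\text{ light}}\size{d(x)-t}=o(n)\;.
\end{equation}

Let $Z$ be the set of light $y\in Y$ with $\size{H(y)}=s$ that do not have $t$ neighbors complete to a set of $s$ heavy vertices. By~(\ref{eq:far}), no far pair containing a vertex of $Z$ has a witness of type 1. So Claim~\ref{claim:popular} forces $\size{Z}=o(n)$.

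It follows that almost every $y\in Y$ is light and has at least $\kappa$ light neighbors $x$ with $\size{H(x)}\ge s$. Such an $x$ has at most $d(x)-s$ light neighbors. By~(\ref{eq:tight}), there must be $n-o(n)$ such vertices $x$. Thus almost all vertices of $X$ have at least $s$ heavy neighbors, and the mirror images of all the conclusions above hold as well. Together they show that almost all vertices are good. Finally, by~(\ref{eq:tight}) and its mirror image, the light vertices that are not good meet only $o(n)$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:block}]
Give each good vertex a \emph{label} $(S,T)$, where $S\subseteq X$ and $T\subseteq Y$ are sets of $s$ heavy vertices. For $x\in X$ take $T=H(x)$ and any such $S$ complete to $N(x)$. For $y\in Y$ take $S=H(y)$ and any such $T$ complete to $N(y)$. In both cases $S$ is complete to $T$, and adjacent good vertices have equal labels. An interior vertex has a good neighbor, so there is only one possible choice for its label.

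Let $x,y$ be far interior vertices. By~(\ref{eq:far}), a witness of type 1 for $xy$ must be $(N(y),H(x))$, and then the labels of $x$ and $y$ have the same second component. Likewise, a witness of type 2 forces the same first component.

We claim that some label is carried by $\Omega(n)$ interior vertices. Suppose instead that the most frequent label is carried by $o(n)$ of them. The label of a fixed interior $x\in X$ shares a component with the label of almost every $y\in Y$. So there is a set $Y''\subseteq Y$ of $\Omega(n)$ interior vertices on which one component of the label is constant. Given any interior $x'\in X$, only $o(n)$ vertices of $Y''$ agree with $x'$ in the other component. Choosing a vertex of $Y''$ that is far from $x'$ and is not one of these, we see that $x'$ has the constant component too. By the same argument with the classes exchanged, so does every interior vertex of $Y$.

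By symmetry, we may assume that all interior vertices have the same first component $S$. Two far interior vertices with a witness of type 1 then have equal labels. So each interior $y\in Y$ lies in $o(n)$ non-edges having a witness of type 1. Applying Claim~\ref{claim:popular} to the interior vertices of $Y$ gives a set $T$ such that $\Omega(n)$ of them have the label $(S,T)$, a contradiction.

Fix a label $(S,T)$ carried by $\Omega(n)$ interior vertices. Each of them has $\kappa$ good neighbors with the same label, and a good vertex has only $\kappa$ light neighbors. So each class contains $\Omega(n)$ good vertices with this label, and hence $\Omega(n)$ interior ones. Let $X^*$ consist of $S$ and the good vertices of $X$ with this label, and let $Y^*$ consist of $T$ and the good vertices of $Y$ with this label. Then $X^*$ is complete to $T$ in $G$, and $Y^*$ is complete to $S$. So a non-edge $xy\in X^*\times Y^*$ has two good ends, and it has both the witness $(N(y),T)$ of type 1 and the witness $(S,N(x))$ of type 2. The interior vertices of $X^*\cup Y^*$ have all their neighbors in $X^*\cup Y^*$. Thus $X^*,Y^*$ is a common block, contrary to the choice of $G$.
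\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

By Lemma~\ref{lemma:block} we may assume that $G$ has a common block $X^*,Y^*$. Growing a core by repeatedly adding vertices with many neighbors in it is an idea used in~\cite{GKS}. Here we grow the block twice, once for each type, and compare the two leftovers. For $i=1,2$, extend $X^*\times Y^*$ to a maximal complete bipartite subgraph
$$
(X\setminus X_i)\times(Y\setminus Y_i)
$$
of $G_i$. By (F2) and its mirror image:
\begin{itemize}
\item in $G_1$, a vertex of $X_1$ has fewer than $s$ neighbors outside $Y_1$, and a vertex of $Y_1$ has fewer than $t$ neighbors outside $X_1$;
\item in $G_2$, a vertex of $Y_2$ has fewer than $s$ neighbors outside $X_2$, and a vertex of $X_2$ has fewer than $t$ neighbors outside $Y_2$.
\end{itemize}
Every pair is an edge of $G_1$ or $G_2$, and $\size{X^*},\size{Y^*}\ge2t$. Hence $X_1\cap X_2=Y_1\cap Y_2=\emptyset$. For $y\in Y_1$ and $x\in X_2$ define
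$$
\cost(y)=\kappa-\size{N_{G_1}(y)\cap X_2}\;,\qquad \cost(x)=\kappa-\size{N_{G_2}(x)\cap Y_1}\;.
$$

\begin{claim}\label{claim:cost}
Every $y\in Y_1$ has $\cost(y)\ge1$. Moreover, $D\le\sum_{y\in U}\cost(y)$ for every $U\subseteq Y_1$ of either of the following two kinds:
\begin{enumerate}
\item[(i)] $U$ contains all the low vertices of $Y_1$, and $\size{Y_1\setminus U}\le\kappa$;
\item[(ii)] $U=N(x)\cap Y_1$ for some low vertex $x\in X$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $y\in Y_1$. As $y$ has fewer than $t$ neighbors in $X^*$ in the graph $G_1$, there is an $x'\in X^*$ with $N(x')\subseteq Y^*$ such that $x'y$ is not an edge of $G_1$. This pair has a witness $(A,B)$ of type 2 in $G$. Each vertex of $A$ has $t$ neighbors in $Y^*$, so it lies outside $X_1\cup X_2$. Thus $y$ has $s$ neighbors outside $X_1\cup X_2$. Since $X_2$ is disjoint from $X_1$, the vertex $y$ has at least $t-\cost(y)$ neighbors outside $X_1$ in the graph $G_1$. This shows that $\cost(y)\ge1$. It also shows that after adding at most $\sum_{y\in U}\cost(y)$ edges to $G_1$, we can absorb all of $U$ into $(X\setminus X_1)\times(Y\setminus Y_1)$. By (F1), it suffices to check that all other vertices can then be absorbed with no further edges.

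In case (i), no vertex of $X_1$ is low, by (F3). So each vertex of $X_1$ has at least $t-\kappa=s$ neighbors outside $Y_1\setminus U$, and is absorbed. The vertices of $Y_1\setminus U$ are not low, so they are absorbed next.

In case (ii), the subgraph now contains $N(x)$. For each $y\in Y\setminus N(x)$, the pair $xy$ has a witness $(A,B)$ of type 1 in $G$, because $x$ is low. Since $B\subseteq N(x)$, we can absorb $A$, and then $y$. Having absorbed all of $Y$, we absorb all of $X$, as the minimum degree is at least $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $Y_1$ consist of $b$ low vertices and $m$ others, and let $X_2$ consist of $a$ low vertices and $m'$ others. By (F3) and its mirror image, $\cost(y)\le\kappa-a$ for all $y\in Y_1$ and $\cost(x)\le\kappa-b$ for all $x\in X_2$.

Suppose first that $m\le\kappa$. Then the set of low vertices of $Y_1$ is of kind (i). If $b=0$, this gives $D\le0$. Otherwise choose a low $y\in Y_1$ that minimizes $k=\size{N(y)\cap X_2}$, and note that $k<\kappa$ because $\cost(y)\ge1$. Part (i) of Claim~\ref{claim:cost}, and the mirror image of part (ii) applied to $y$, give
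$$
D\le b(\kappa-k)\qquad\text{and}\qquad D\le k(\kappa-b)\;.
$$
Using the first bound if $b\le k$ and the second if $b>k$, we get $D\le k(\kappa-k)\le\kappa^2/4$. The case $m'\le\kappa$ is the mirror image of this one.

Suppose now that $m,m'>\kappa$. Among the $mm'$ pairs in $X_2\times Y_1$ with no low end, let $\theta$ be the proportion that are edges of $G_1$. The proportion that are edges of $G_2$ is then at least $1-\theta$. So the average cost of the vertices that are not low is exactly $\lambda$ in $Y_1$ and at most $\mu$ in $X_2$, where
$$
\lambda=\kappa-a-\theta m'\;,\qquad \mu=\kappa-b-(1-\theta)m\;.
$$
All costs are positive, and hence $\lambda,\mu>0$. Apply part (i) of Claim~\ref{claim:cost} to the low vertices of $Y_1$ together with the $m-\kappa$ cheapest of its other vertices, and do the same in $X_2$. We obtain
\begin{equation}\label{eq:two}
D\le b(\kappa-a)+(m-\kappa)\lambda\qquad\text{and}\qquad D\le a(\kappa-b)+(m'-\kappa)\mu\;.
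\end{equation}
Put $u=(1-\theta)(m-\kappa)$ and $u'=\theta(m'-\kappa)$. These numbers are nonnegative, so
$$
u\lambda+u'\mu\le(u+\mu)(u'+\lambda)=(\theta\kappa-b)\big((1-\theta)\kappa-a\big)\;.
$$
Averaging the two bounds in~(\ref{eq:two}) with weights $1-\theta$ and $\theta$ now gives
$$
D\le(1-\theta)b\kappa+\theta a\kappa-ab+(\theta\kappa-b)\big((1-\theta)\kappa-a\big)=\theta(1-\theta)\kappa^2\le\frac{\kappa^2}{4}\;.
$$
Since $D$ is an integer, we have $D\le\floor{\kappa^2/4}$ in all cases.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclude}

\paragraph*{The error term in Theorem~\ref{thm:weak}:}
The main question left open is whether the construction of Lemma~\ref{lemma:upper} is always optimal.

\begin{conj}
For all $2\le r\le d$ and $1\le p_1\le\cdots\le p_d\le n$,
$$
\W=\binom{d}{r}n^r-\Q\;.
$$
\end{conj}

This holds for $r=d$ by~\cite{MS}, and in cases (a)--(c) of Theorem~\ref{thm:weak}. In particular it holds for all graphs with $p_d-p_1\le2$. A natural next case is $K_{p,p+2,p+3}$, where our bounds differ by $1$.

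\paragraph*{Two Families with two permutations:}
Moshkovitz and Shapira~\cite{MS} asked for a skew Two Families Theorem in which the size bounds $a_1,\ldots,a_d$ on the first family and $b_1,\ldots,b_d$ on the second may be permuted independently. Suppose that $r$ of the $b_i$ equal $1$ and the rest equal $0$, and write $a_i=n-p_i$. The proofs of Claim~\ref{claim:generic} and Lemma~\ref{lemma:lower} use only the number of vertices of each class that lie outside a copy, and not the size of the class. After padding the sets with new elements, they therefore apply to such families. Together with Lemma~\ref{lemma:upper}, this shows that the maximum number of pairs is $\Q+O(n^{r-2})$ for fixed $p_1,\ldots,p_d$. We do not know the answer for general $b_1,\ldots,b_d$.

\paragraph*{Strong saturation for small $n$ and for hypergraphs:}
We have not estimated $n_0$ in Theorem~\ref{thm:strong}. It would be interesting to decide whether the lower bound holds for every $n\ge q$. Since~(\ref{eq:alon}) is available for all $d$, one may also hope that a reduction like that of Section~\ref{sec:strong} will help with undirected strong saturation of $K^d_{p_1,\ldots,p_d}$, a problem raised in~\cite{GKS}.

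\end{document}
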